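\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[text={17cm,24cm}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}[section]

\newcommand{\cH}{\mathcal{H}}

\title{A short proof of the decomposition theorem\\ for $1$-Sperner hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A hypergraph is \emph{$1$-Sperner} if $\min\{|e\setminus f|,|f\setminus e|\}=1$ whenever $e$ and $f$ are distinct hyperedges. Boros, Gurvich, and Milani\v c proved that every such hypergraph with a nonempty vertex set is obtained by gluing two smaller ones at some vertex. We give a proof of a few lines by naming the vertex: take a smallest and a largest hyperedge, and choose the vertex that lies in the first but not in the second. Apart from isolated and universal vertices, this rule produces all the vertices at which the hypergraph decomposes.
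\end{abstract}

\section{Introduction}

This note concerns the recursive structure of $1$-Sperner hypergraphs. We show that the theorem describing this structure follows from a comparison of four hyperedges, with no preliminary structure theory. We first recall the setting and the earlier work.

\subsection{Background}

Throughout, $\cH=(V,E)$ denotes a \emph{hypergraph}: $V$ is a finite set of \emph{vertices} and $E$ is a family of distinct subsets of $V$, the \emph{hyperedges}. Both $V$ and $E$ may be empty, and $\emptyset$ may be a hyperedge.

\bigskip
\noindent{\bf Sperner and dually Sperner hypergraphs.}
Consider the quantity $\min\{|e\setminus f|,|f\setminus e|\}$ for distinct $e,f\in E$. If it is always at least $1$, so that the hyperedges are pairwise incomparable, then $\cH$ is \emph{Sperner}. If it is always at most $1$, then $\cH$ is \emph{dually Sperner}. The latter class is due to Chiarelli and Milani\v c~\cite{CM}, who used it in their study of total domination.

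\bigskip
\noindent{\bf The decomposition theorem and its uses.}
Boros, Gurvich, and Milani\v c~\cite{BGM} introduced the hypergraphs having both properties and proved a decomposition theorem for them. From it they deduced that these hypergraphs are threshold and equilizable, that $|E|\le |V|$ when $V\neq\emptyset$, and that the number of minimal transversals is at most quadratic in $|V|$. In~\cite{BGM2} they applied it to obtain graph classes of bounded clique-width. Nagy and Patk\'os~\cite{NP} later reproved and generalized the bound $|E|\le |V|$ by the polynomial method, an argument that does not give the decomposition. We know of no proof of the decomposition theorem other than the original one.

\subsection{The main definition}

\begin{definition}[\cite{BGM}]
A hypergraph is \emph{$1$-Sperner} if $\min\{|e\setminus f|,|f\setminus e|\}=1$ for all distinct hyperedges $e$ and $f$.
\end{definition}

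Since $|e\setminus f|-|f\setminus e|=|e|-|f|$, any two distinct hyperedges $e,f$ of a $1$-Sperner hypergraph satisfy
\begin{equation}\label{eq:size}
|e|\le |f|\quad\Longrightarrow\quad |e\setminus f|=1\,.
\end{equation}

\subsection{Our results}

\noindent{\bf The decomposition theorem.}
We give a new proof of the theorem of~\cite{BGM}, stated below as Theorem~\ref{thm:decomposition}. The task is to find a vertex $z$ such that $e\setminus f=\{z\}$ whenever the hyperedge $e$ contains $z$ and the hyperedge $f$ does not.

The original proof~\cite[Sections~3 and~4]{BGM} assigns to each vertex $v$ the largest size $k(v)$ of a hyperedge containing it. If $k$ is not constant, the proof takes a vertex minimizing $k$ and uses a lemma on the intersections of hyperedges with a largest hyperedge. If $k$ is constant, it uses a classification of uniform $1$-Sperner hypergraphs, followed by a further case analysis.

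We keep from~\cite{BGM} the idea of applying~\eqref{eq:size} to a largest hyperedge. The new step is to use a smallest hyperedge at the same time and to read off $z$ from their difference; see Lemma~\ref{lem:main}. The function $k$, the two lemmas, and the case analysis are then not needed. The proof uses no induction and no outside result.

\bigskip
\noindent{\bf Consequences.}
The explicit choice of $z$ gives two further facts about $1$-Sperner hypergraphs.
\begin{enumerate}[a)]
\item The vertices at which the hypergraph decomposes have a complete description; see Corollary~\ref{cor:all}.
\item A decomposition into two parts can be found in linear time; see Corollary~\ref{cor:time}.
\end{enumerate}

\medskip
\noindent{\bf Structure of the paper.}
Section~\ref{sec:definitions} recalls the gluing operation. The proof of the theorem is in Section~\ref{sec:decomposition}, and the two consequences are in Section~\ref{sec:applications}.

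\section{Definitions and hypergraph operations}\label{sec:definitions}

The definitions and the two routine propositions in this section come from~\cite[Section~2]{BGM}. We prove the propositions to keep the note self-contained.

\subsection{Gluing of hypergraphs}

\begin{definition}
Let $\cH_1=(V_1,E_1)$ and $\cH_2=(V_2,E_2)$ be hypergraphs with $V_1\cap V_2=\emptyset$, and let $z\notin V_1\cup V_2$. Their \emph{gluing} $\cH_1\odot\cH_2$ at $z$ has vertex set $\{z\}\cup V_1\cup V_2$, and its hyperedges are the sets
\[
\{z\}\cup e_1\quad(e_1\in E_1)\qquad\text{and}\qquad V_1\cup e_2\quad(e_2\in E_2)\,.
\]
We call the gluing \emph{safe} unless $E_1=\{V_1\}$ and $E_2=\{\emptyset\}$.
\end{definition}

\begin{proposition}\label{prop:gluing}
The hypergraph $\cH_1\odot\cH_2$ is $1$-Sperner if and only if $\cH_1$ and $\cH_2$ are $1$-Sperner and the gluing is safe.
\end{proposition}

\begin{proof}
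Two hyperedges arising from the same $E_i$ have the same differences as the corresponding members of $E_i$. So these pairs satisfy the $1$-Sperner condition exactly when $\cH_1$ and $\cH_2$ are $1$-Sperner. For $e=\{z\}\cup e_1$ and $f=V_1\cup e_2$ we have $e\setminus f=\{z\}$ and $f\setminus e=(V_1\setminus e_1)\cup e_2$. Such a pair violates the condition exactly when $e_1=V_1$ and $e_2=\emptyset$. For Sperner $\cH_1$ and $\cH_2$, this occurs if and only if $E_1=\{V_1\}$ and $E_2=\{\emptyset\}$.
\end{proof}

\subsection{Ungluing hypergraphs}

For $z\in V$, the hypergraph $\cH=(V,E)$ is \emph{$z$-decomposable} if $e\setminus f=\{z\}$ for all $e,f\in E$ with $z\in e\setminus f$.

\begin{proposition}\label{prop:ungluing}
A hypergraph is $z$-decomposable if and only if it is a gluing of two hypergraphs at $z$.
\end{proposition}

\begin{proof}
A gluing at $z$ is $z$-decomposable by the previous proof. Conversely, let $\cH=(V,E)$ be $z$-decomposable. Put $E_1=\{e\setminus\{z\}\mid z\in e\in E\}$ and let $V_1$ be the union of the members of $E_1$. Every hyperedge avoiding $z$ contains each member of $E_1$, and hence contains $V_1$. Thus $\cH=(V_1,E_1)\odot(V_2,E_2)$, where $V_2=V\setminus(V_1\cup\{z\})$ and $E_2=\{f\setminus V_1\mid z\notin f\in E\}$.
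\end{proof}

\section{Decomposition theorem}\label{sec:decomposition}

The whole argument is contained in the following lemma.

\begin{lemma}\label{lem:main}
Let $\cH$ be a $1$-Sperner hypergraph, let $a$ be a hyperedge of minimum size, let $b$ be a hyperedge of maximum size, and let $z\in a\setminus b$. Then $\cH$ is $z$-decomposable.
\end{lemma}

\begin{proof}
Let $e,f$ be hyperedges with $z\in e\setminus f$. We must show that $e\setminus f=\{z\}$. As $a$ is smallest and $b$ is largest, \eqref{eq:size} gives
\[
a\setminus f\;=\;e\setminus b\;=\;a\setminus b\;=\;\{z\}\,.
\]
If $e=a$ or $f=b$, we are done. Otherwise, the Sperner property provides vertices $x\in a\setminus e$ and $y\in f\setminus b$, and neither is $z$ since $z\in e\setminus f$. The three displayed differences show, in turn, that $x\in f$, that $y\notin e$, and that $x\neq y$. So $f\setminus e$ contains two distinct vertices $x$ and $y$, which forces $|e\setminus f|=1$.
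\end{proof}

\begin{theorem}[Boros, Gurvich, and Milani\v c~\cite{BGM}]\label{thm:decomposition}
If $\cH=(V,E)$ is a $1$-Sperner hypergraph and $V\neq\emptyset$, then there is a vertex $z$ for which $\cH$ is $z$-decomposable. Consequently, $\cH$ is a gluing of two $1$-Sperner hypergraphs.
\end{theorem}

\begin{proof}
If $|E|\le 1$, the condition holds vacuously for every vertex $z$. Otherwise, list the hyperedges by nondecreasing size, and let $a$ be the first and $b$ the last. As $a\neq b$, there is a vertex $z\in a\setminus b$, and Lemma~\ref{lem:main} applies. The second assertion follows from Propositions~\ref{prop:ungluing} and~\ref{prop:gluing}.
\end{proof}

\begin{example}
Let $V=\{1,\ldots,6\}$ and $E=\{\{1,2\},\{1,3\},\{2,3,4\},\{2,3,5,6\}\}$. Taking $a=\{1,2\}$ and $b=\{2,3,5,6\}$ gives $z=1$. The two parts are $\cH_1=(\{2,3\},\{\{2\},\{3\}\})$ and $\cH_2=(\{4,5,6\},\{\{4\},\{5,6\}\})$.
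\end{example}

A hypergraph without vertices has at most one hyperedge, so it is $1$-Sperner. Hence Theorem~\ref{thm:decomposition} and Proposition~\ref{prop:gluing} also give the recursive form of the result.

\begin{theorem}[\cite{BGM}]\label{thm:composition}
The $1$-Sperner hypergraphs are exactly the two hypergraphs $(\emptyset,\emptyset)$ and $(\emptyset,\{\emptyset\})$ together with the safe gluings of two $1$-Sperner hypergraphs with fewer vertices.
\end{theorem}

\section{Applications of the proof}\label{sec:applications}

\subsection{The vertices at which a $1$-Sperner hypergraph decomposes}

Call a vertex \emph{isolated} if it lies in no hyperedge and \emph{universal} if it lies in all of them. Except for such vertices, the choice made in Lemma~\ref{lem:main} is the only possible one.

\begin{corollary}\label{cor:all}
A $1$-Sperner hypergraph $\cH$ is $z$-decomposable if and only if $z$ is isolated, or $z$ is universal, or $z\in a\setminus b$ for some hyperedge $a$ of minimum size and some hyperedge $b$ of maximum size.
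\end{corollary}

\begin{proof}
For isolated and universal vertices, $z$-decomposability is vacuous, and the third alternative is covered by Lemma~\ref{lem:main}. Conversely, suppose that $\cH$ is $z$-decomposable and $z$ is neither isolated nor universal. For hyperedges $e,f$ with $z\in e\setminus f$ we have $|e\setminus f|=1\le|f\setminus e|$, so $|e|\le|f|$. Therefore a smallest hyperedge $a$ among those containing $z$ has minimum size in $\cH$, and a largest hyperedge $b$ among those avoiding $z$ has maximum size in $\cH$.
\end{proof}

\subsection{Computing a decomposition}

In~\cite[Section~2.4]{BGM}, a decomposition is found by testing each vertex in turn, which works for any decomposable hypergraph and takes time $\mathcal{O}(|V|^2|E|)$. For $1$-Sperner hypergraphs no testing is needed.

\begin{corollary}\label{cor:time}
Let $\cH=(V,E)$ be a $1$-Sperner hypergraph with $V\neq\emptyset$, given by listing its vertices and the elements of each hyperedge. Then $1$-Sperner hypergraphs $\cH_1,\cH_2$ with $\cH=\cH_1\odot\cH_2$ can be computed in time $\mathcal{O}(|V|+|E|+\sum_{e\in E}|e|)$.
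\end{corollary}

\begin{proof}
If $|E|\le1$, let $z$ be any vertex. Otherwise, one pass through the input finds distinct hyperedges $a$ and $b$ of minimum and maximum size. Marking the vertices of $b$ and scanning $a$ then finds $z\in a\setminus b$. The sets $E_1$, $V_1$, $V_2$, and $E_2$ from the proof of Proposition~\ref{prop:ungluing} are obtained in a constant number of further passes.
\end{proof}

\end{document}
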